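# Classifying the Complexity of Maximum Matchings in Temporal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal matching is a set of time-labeled edges in which any two edges with a common endpoint are at least $\Delta$ time slots apart. We classify the complexity of finding a largest one by the structure of the underlying graph. On a subgraph-closed class, the problem is polynomial-time solvable if the connected graphs of the class have bounded matching number. On every other such class it is NP-hard for each $\Delta\ge2$, and it has no polynomial kernel for the solution size $k$ unless NP $\subseteq$ coNP/poly. A class closed under topological minors admits an efficient approximation scheme, with running time independent of $\Delta$, if it omits a subcubic graph; otherwise the problem is APX-hard. The scheme uses a new algorithm for arbitrary temporal graphs, which reduces the dependence on $k$ from $k^{O(k)}$ to $2^{O(k)}$. This is optimal under the Exponential Time Hypothesis. Our results answer the questions of Mertzios, Molter, Niedermeier, Zamaraev, and Zschoche on polynomial kernels and on approximation schemes in FPT time.

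## 1 Introduction

A maximum matching of a static graph can be found in polynomial time. The situation changes when edges are available only at certain times and a matched vertex has to rest before it is matched again. We use the following standard model.

**Definition 1 (Temporal Graph).** A *temporal graph* $\mathcal G=(G,\lambda)$ consists of an *underlying graph* $G=(V,E)$ and a finite non-empty set $\lambda(e)\subseteq\mathbb N$ of labels for each edge $e$. A pair $(e,t)$ with $t\in\lambda(e)$ is a *time edge*.

Two distinct time edges are *in conflict* if they share a vertex and their labels differ by less than $\Delta$. A *$\Delta$-temporal matching* is a set of time edges without conflicts. Maximum Temporal Matching asks for a largest such set, and Temporal Matching asks whether there is one of size $k$.

Mertzios et al. [13] introduced these problems; a related model is due to Baste et al. [2]. They proved APX-hardness, and NP-hardness when the underlying graph is a path. They also gave a $\frac{\Delta}{2\Delta-1}$-approximation, a $k^{O(k)}\cdot|\mathcal G|$-time algorithm, and a fixed-parameter algorithm for $\Delta$ combined with the matching number $\nu$ of the underlying graph. Zschoche [16] accelerated the last of these. Mertzios et al. asked which further structural parameters help, whether there is a polynomial kernel for $k$, and whether FPT time permits approximation schemes.

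We answer these questions by classifying the problem over classes of underlying graphs (Theorem 6). For exact algorithms, a bounded matching number in each component is the *only* subgraph-closed restriction that helps. The boundary for polynomial kernels is the same: on every hard class the problem is WK[1]-complete for the parameter $k$ (Section 3). There are just two minimal obstructions, namely paths and subdivided stars.

Approximation reaches much further. If the underlying graph excludes $K_h$ as a minor, we compute a $(1-\varepsilon)$-approximation in $2^{O(h^6/\varepsilon^5)}\cdot|\mathcal G|^{O(1)}$ time, whatever the value of $\Delta$ (Section 4.2). This is an efficient polynomial-time approximation scheme (EPTAS) on planar graphs. It is also an FPT approximation scheme for treewidth, genus, or $\nu$ alone. Among classes closed under topological minors, it covers all those on which the problem is not APX-hard.

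The main algorithmic idea is to process the time edges in the order of their labels *modulo* $\Delta$. A chronological algorithm has to remember when each busy vertex becomes free. In our order, compatibility between the processed and the unprocessed part of a solution is just disjointness of two small sets. This gives a $2^{O(k)}$ dependence on the solution size for all temporal graphs (Section 4.1). Cygan and Pilipczuk [4] used an ordering by residues in a similar spirit for Bandwidth.

The closest earlier work is by Juhász and Madarasi [8], who study underlying trees. They give a PTAS for trees and prove NP-hardness when each edge has at most two labels. Their hard trees have bounded depth, which already settles the specific question of [13] about treedepth combined with $\Delta$. Our reduction in Section 3.1 shares their idea of attaching chains of time edges to a central star. Their trees have many vertices of large degree, however, and the classification requires hardness on subdivided stars.

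## 2 Preliminaries

In this section we fix notation, collect some simple facts, and derive the classification from the theorems of Sections 3 and 4.

### 2.1 Notation and Terminology

**Static graphs.** We write $[n]=\{1,\dots,n\}$. The matching number of $G$ is $\nu(G)$, and its independence number is $\alpha(G)$. A graph is *subcubic* if its maximum degree is at most three. The *spider* $S_m$ is obtained from the star $K_{1,m}$ by subdividing each edge once. The problem *on* a class $\mathcal C$ is its restriction to instances whose underlying graph belongs to $\mathcal C$.

**Parameterized complexity.** A *polynomial parameter transformation* is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. Hermelin et al. [7] introduced the class WK[1]. They showed that finding a $q$-clique in an $n$-vertex graph, parameterized by $q\log n$, is WK[1]-complete under these transformations. They conjecture that WK[1]-hard problems do not even have polynomial Turing kernels.

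**Temporal graphs.** Let $N$ be the number of time edges and let $|\mathcal G|=|V|+N$. The maximum size of a $\Delta$-temporal matching is $\mu_\Delta(\mathcal G)$. Unless stated otherwise, $\Delta$ is part of the input, and arithmetic on labels has unit cost. A time edge with label $t$ lies in *frame* $\lfloor t/\Delta\rfloor$ and has *offset* $t\bmod\Delta$.

### 2.2 Preliminary results and observations

The first observation restates the definition of a conflict.

**Observation 2.** *Two distinct time edges with a common vertex are in conflict if and only if they lie in the same frame, or they lie in consecutive frames and the later one has strictly smaller offset.*

In particular, a temporal matching uses each vertex at most once per frame. Next, for $\Delta\ge2$ we have $(\Delta-1)|t-t'|<\Delta$ exactly when $|t-t'|\le1$. This gives the following.

**Observation 3.** *Let $\Delta\ge2$. Multiplying all labels by $\Delta-1$ maps the $2$-temporal matchings of a temporal graph bijectively to the $\Delta$-temporal matchings of the resulting one.*

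**Observation 4.** *If every component of the underlying graph has matching number at most $c\ge1$, then Maximum Temporal Matching is solvable in $|\mathcal G|^{O(c)}$ time.*

*Proof.* Treat each component separately, and scan its time edges chronologically. After a time edge with label $t$, only the chosen time edges with labels in $(t-\Delta,t]$ restrict later choices. These are vertex-disjoint, so there are at most $c$ of them. A dynamic program therefore needs at most $(N+1)^c$ states per step. ∎

**Lemma 5.** *Let $m\ge2$. Every connected graph $G$ with $\nu(G)>m^m$ contains the $m$-vertex path or $S_m$ as a subgraph.*

*Proof.* Extend a maximum matching to a spanning tree and choose a root. Call a vertex *inner* if it has a child. Each matching edge contains an inner vertex, so the inner vertices form a rooted subtree with more than $m^m$ vertices. This subtree has a path on $m$ vertices or a vertex with $m$ children. In the second case each of these children has a child in the spanning tree, which gives $S_m$. ∎

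### 2.3 The classification

**Theorem 6.** *Let $\mathcal C$ be a class of graphs closed under taking subgraphs.*

1. *If the connected graphs in $\mathcal C$ have bounded matching number, then Maximum Temporal Matching on $\mathcal C$ is solvable in polynomial time.*
2. *Otherwise, Temporal Matching on $\mathcal C$ is NP-hard for every fixed $\Delta\ge2$. With $\Delta$ in the input and parameter $k$, it is WK[1]-complete and has no polynomial kernel unless NP $\subseteq$ coNP/poly.*

*If $\mathcal C$ is closed under topological minors, then the following also hold.*

3. *If $\mathcal C$ omits some subcubic graph, then Maximum Temporal Matching on $\mathcal C$ has an EPTAS, with $\Delta$ in the input.*
4. *Otherwise, Maximum Temporal Matching on $\mathcal C$ is APX-hard for every fixed $\Delta\ge2$.*

*Proof.* Part 1 is Observation 4. In Part 2, Lemma 5 shows that $\mathcal C$ contains all paths or all spiders, together with their subgraphs. For $\Delta=2$, the problem is NP-hard on paths by [13] and on subgraphs of spiders by Theorem 7. Observation 3 extends this to every $\Delta\ge2$. The remaining claims of Part 2 follow from Theorem 9.

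For Part 3, let $F\notin\mathcal C$ be a subcubic graph with $h$ vertices. A subcubic minor is also a topological minor. Hence all graphs in $\mathcal C$ exclude $F$, and thus $K_h$, as a minor, and Theorem 16 applies.

For Part 4, Mertzios et al. [13, Construction 1] prove APX-hardness for $\Delta=2$, and their underlying graphs are subcubic. Indeed, they start from a properly 4-edge-colored cubic graph, subdivide each edge, and split each original vertex into two adjacent vertices that receive two colors each. Observation 3 completes the proof. ∎

The kernel lower bound needs unbounded $\Delta$, because there is a polynomial kernel for $k+\Delta$ [2, 13].

## 3 Hardness Results

In Section 3.1 we prove NP-hardness on spiders. In Section 3.2 we prove the kernel lower bound on both spiders and paths.

### 3.1 NP-completeness of Temporal Matching with underlying spiders

**Theorem 7.** *Temporal Matching is NP-complete even if $\Delta=2$ and the underlying graph is a subgraph of a spider.*

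We use the center of the spider as a machine on which jobs of length $\Delta$ are scheduled. Each leg makes two distant groups of jobs mutually exclusive. It does so by simulating an edge that is subdivided an even number of times, as in Poljak's reduction for Independent Set [14] and in [8].

A *group* is a set of *options*, given by time slots that pairwise differ by less than $\Delta$. Options of different groups are distinct, even if their times agree. A *linked system* is a list of groups, some of which are joined in disjoint pairs called *links*. A *selection* is a set of options whose times pairwise differ by at least $\Delta$ and which meets at most one group of each link.

A *bridge* for a link $(I,J)$ is a sequence $s_1<\dots<s_{2m}$ of time slots, with $m\ge1$, such that:

- $|s_a-s_b|<\Delta$ if and only if $|a-b|\le1$;
- every time in $I$ is at distance less than $\Delta$ from $s_1$ and from no other term;
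- every time in $J$ is at distance less than $\Delta$ from $s_{2m}$ and from no other term.

We call $m$ the *value* of the bridge.

**Construction 1.** Given a linked system with a bridge for each link, create a center $c$. For each link $(I,J)$, add a path $c,a,b$ with new vertices $a$ and $b$. Label $\{c,a\}$ by $I\cup J$, and label $\{a,b\}$ by the terms of the bridge. For each unlinked group $I$, attach a new leaf to $c$ by an edge with label set $I$. Omit edges without labels. ◁

**Lemma 8.** *Let $\mathcal G$ be obtained by Construction 1, and let $\beta$ be the sum of the values of the bridges. Then $\mu_\Delta(\mathcal G)$ equals $\beta$ plus the maximum size of a selection.*

*Proof.* The conflicts among the time edges of a bridge form a path on $2m$ vertices. This path has independence number $m$, even after either end is removed. After both ends are removed, it has independence number $m-1$. Hence every selection extends to a temporal matching by $\beta$ further time edges.

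Conversely, let $M$ be a temporal matching, and let $M_c$ be its time edges at $c$. The set $M_c$ contains at most one option of each group. If it meets both groups of exactly $d$ links, then $|M|\le|M_c|+\beta-d$. Removing one option from each of these links leaves a selection of size $|M_c|-d$. ∎

*Proof of Theorem 7.* Membership in NP is clear. We reduce from Independent Set on a graph $H$ without isolated vertices. All groups will be singletons.

For a vertex $v$ of degree $d_v$, create a block of $2d_v-1$ options at consecutive times, starting at an even time. The $d_v$ options at even times are the *ports* of $v$, one for each incident edge. For an edge $e=\{u,v\}$, create a block of two options at the same odd time. Link one of them to the port of $e$ at $u$, and the other to the port of $e$ at $v$.

Place the blocks one after another at distance three or four, with the vertex blocks first. Linked options are then at an odd distance of at least three. The integers strictly between them form a bridge.

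We claim that the maximum size of a selection is
$$\sum_v(d_v-1)+|E(H)|+\alpha(H).$$
Given an independent set $U$, select the ports in the blocks of $U$ and the non-ports in all other vertex blocks. In each edge block, select an option linked to an endpoint outside $U$. This proves the lower bound.

Conversely, given a selection, let $U$ consist of the vertices all of whose ports are selected. The block of any other vertex $v$ contributes at most $d_v-1$ options. An edge block contributes at most one option, and none if both endpoints lie in $U$. Since $|U|-|E(H[U])|\le\alpha(H)$, the claim follows. Lemma 8 completes the proof. ∎

### 3.2 Kernelization lower bound for the parameter solution size

**Theorem 9.** *Temporal Matching parameterized by $k$ is WK[1]-complete and has no polynomial kernel unless NP $\subseteq$ coNP/poly. Both statements hold on paths, and both hold on subgraphs of spiders.*

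The idea is that the offset of a single time edge can point into a long table. We pass through an intermediate problem, a variant of Grid Tiling with $\le$ [12] in which one coordinate is binary.

> **Monotone Grid**
>
> **Input:** Numbers $R,Q,D$ in unary, and sets $A^{\leftarrow}_{r,i},A^{\rightarrow}_{r,i}\subseteq\{0,\dots,D-1\}$ for each cell $(r,i)\in[R]\times[Q]$.
>
> **Question:** Can each cell $(r,i)$ be given a *side* $\sigma\in\{\leftarrow,\rightarrow\}$ and a *value* in $A^\sigma_{r,i}$ such that
>
> (V) in each column $i$, the values are non-decreasing in $r$, and
>
> (H) whenever $(r,i)$ has side $\rightarrow$ and $i<Q$, so does $(r,i+1)$?

**Construction 2.** Let $(H,q)$ be an instance of Clique with $n$ vertices, at least one edge, and $2\le q\le n$. Give the vertices distinct codes of $\ell=\lceil\log_2n\rceil$ bits. Introduce $a=q\ell$ Boolean variables $z_1,\dots,z_a$, divided into $q$ consecutive blocks of length $\ell$.

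For each pair of blocks, define a *table* on its $2\ell$ variables. The table consists of the concatenated codes of all ordered pairs of adjacent vertices, sorted lexicographically as $f_0<\dots<f_{D-1}$. Here $D=2|E(H)|$. The graph $H$ has a $q$-clique if and only if some assignment restricts to an entry of every table.

The grid has $R=2a$ rows. Row $j$ is the *upper row* of $z_j$; there $\leftarrow$ stands for the bit $0$ and $\rightarrow$ for the bit $1$. Row $2a+1-j$ is the *lower row* of $z_j$; there the two meanings are exchanged. The grid has $Q=a+\binom q2$ columns.

1. Column $j\in[a]$ is the *guard* of $z_j$. In both rows of $z_j$, the side that stands for the bit $b$ has the set $\{1-b\}$.
2. Each later column belongs to one table. In both rows of the $h$-th variable of that table, the side that stands for $b$ has the set of all $p$ such that the $h$-th bit of $f_p$ is $b$.

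All other cells are *free*: both their sets equal $\{0,\dots,D-1\}$. ◁

**Lemma 10.** *The grid of Construction 2 has a solution if and only if $H$ has a $q$-clique.*

*Proof.* Suppose that an assignment satisfies all tables. Throughout both rows of $z_j$, choose the side that stands for its bit. Then (H) holds. In a guard column, the two non-free cells receive the same value.

Consider a table column, and let $f$ be the entry given by the assignment. The indices of the entries that share their first $h$ bits with $f$ form an interval, and these intervals shrink as $h$ grows. Use the left end of the $h$-th interval in the upper row of the $h$-th variable, and the right end in its lower row. In every column, let a free cell copy the value above it, or take $0$ in the first row. Then (V) holds.

Conversely, consider a solution. Let $g_j$ and $g'_j$ be the bits chosen by the guard of $z_j$ in the upper and lower row of $z_j$. Condition (V) gives $g'_j\le g_j$. We show that $g$ satisfies every table.

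Fix a table column, and restrict $g$ and $g'$ to its variables. Let $s$ and $s'$ be the bit strings that this column chooses for these variables in the upper and lower rows. By (H), bits are non-decreasing along upper rows and non-increasing along lower rows. Thus
$$s'\le g'\le g\le s\quad\text{in every coordinate.}\tag{1}$$
Let $p_h$ and $p'_h$ be the values in the upper and lower row of the $h$-th variable. By (V),
$$p_1\le\dots\le p_{2\ell}\le p'_{2\ell}\le\dots\le p'_1.$$

We claim that the length-$h$ prefix of $f_{p_h}$ is lexicographically at least that of $s$. The $h$-th bits of these two strings agree, which settles $h=1$. For $h>1$, the inequality $f_{p_h}\ge f_{p_{h-1}}$ and induction give the claim for the first $h-1$ bits, and hence for the first $h$ bits. Symmetrically, the length-$h$ prefix of $f_{p'_h}$ is at most that of $s'$. Therefore
$$s\le f_{p_{2\ell}}\le f_{p'_{2\ell}}\le s'$$
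in lexicographic order. Together with (1), this gives $g=s=f_{p_{2\ell}}$. ∎

We now realize the grid on each of the two obstructions. In both cases we set $\Delta=4D$, and values become offsets.

**Lemma 11.** *Monotone Grid reduces in polynomial time to Temporal Matching on subgraphs of spiders, with $k=RQ+R^2(Q-1)$.*

*Proof.* Let $\tau_{r,i}=((i-1)(R+1)+r)\Delta$. For each cell and each side $\sigma$, create the group $\{\tau_{r,i}+p: p\in A^\sigma_{r,i}\}$. For $i<Q$, link the $\rightarrow$-group of $(r,i)$ to the $\leftarrow$-group of $(r,i+1)$. As its bridge, take
$$s_j=\tau_{r,i}+D+2Dj,\qquad j\in[2R].$$
Consecutive terms differ by $\Delta/2$. Moreover, $s_1=\tau_{r,i}+3D$ and $s_{2R}=\tau_{r,i+1}-3D$. As all options have offset less than $D$, this is a bridge of value $R$.

Each cell has its own frame. The cells of a column occupy consecutive frames, and a frame without options separates consecutive columns. By Observation 2, one option per cell can be scheduled exactly when (V) holds. The links express (H). Thus selections of size $RQ$ correspond to solutions of the grid, and no selection is larger. There are $R(Q-1)$ links, so Lemma 8 gives the result. ∎

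**Construction 3.** Take the path
$$u_1,c_1,v_1,w_1,\;u_2,c_2,v_2,w_2,\;\dots,\;u_Q,c_Q,v_Q,$$
and let $\tau_{r,i}=(3r+i)\Delta$. For each cell $(r,i)$, add the following time edges.

1. *Choices:* $\{u_i,c_i\}$ at time $\tau_{r,i}+p$ for $p\in A^\leftarrow_{r,i}$, and $\{c_i,v_i\}$ at time $\tau_{r,i}+p$ for $p\in A^\rightarrow_{r,i}$.
2. *Spacers:* $\{c_i,v_i\}$ at time $\tau_{r,i}-\Delta+p$ and $\{u_i,c_i\}$ at time $\tau_{r,i}+\Delta+p$, for all $0\le p<D$.
3. *Connectors*, if $i<Q$: both $\{v_i,w_i\}$ and $\{w_i,u_{i+1}\}$ at time $\tau_{r,i}+\Delta/2=\tau_{r,i+1}-\Delta/2$. ◁

**Lemma 12.** *The temporal graph of Construction 3 has a $\Delta$-temporal matching of size $k=3RQ+R(Q-1)$ if and only if the grid has a solution.*

*Proof.* Every time edge contains exactly one of the vertices $c_i$ and $w_i$. The time edges at $c_i$ lie in $3R$ consecutive frames, and those at $w_i$ have only $R$ different labels. A temporal matching of size $k$ must therefore use each $c_i$ once in each of these frames, and each $w_i$ once at each of these labels.

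By Observation 2, the time edges used at $c_i$ are compatible exactly when their offsets are non-decreasing. Spacers exist at all offsets below $D$. Hence a choice for each cell of column $i$ can be completed by spacers if and only if (V) holds in that column.

Connectors of different cells are never in conflict. The choices and spacers at $v_i$ have labels that differ from $\tau_{r,i}+\Delta/2$ by
$$3j\Delta-\Delta/2+p\quad\text{and}\quad 3j\Delta-3\Delta/2+p,$$
respectively, where $j\in\mathbb Z$ and $0\le p<\Delta/4$. Only the first expression with $j=0$ has absolute value less than $\Delta$. So among the choices and spacers, the connector $\{v_i,w_i\}$ of row $r$ is in conflict precisely with the $\rightarrow$-choices of $(r,i)$.

At $u_{i+1}$, the corresponding differences are $3j\Delta+\Delta/2+p$ and $3j\Delta+3\Delta/2+p$. So the other connector is in conflict precisely with the $\leftarrow$-choices of $(r,i+1)$. One of the two connectors can thus be used if and only if (H) holds for these two cells. There are no further conflicts. ∎

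*Proof of Theorem 9.* Lemmas 10–12 give reductions from Clique with $k=(q\log n)^{O(1)}$. This proves WK[1]-hardness.

Now take $t$ instances of Clique, each with $n$ vertices and the same $q$, and apply either reduction to their disjoint union. The resulting parameter is polynomial in $n+\log t$. This is an OR-cross-composition, so there is no polynomial kernel unless NP $\subseteq$ coNP/poly [3].

For membership in WK[1], note that Theorem 13 solves instances with $N>2^k$ in polynomial time. Otherwise, form the graph on the time edges in which two are adjacent if they are not in conflict, and ask for a $k$-clique. The new parameter is $k\log_2N\le k^2$. ∎

## 4 Algorithms

We first give the exact algorithm (Section 4.1) and then use it for the approximation scheme (Section 4.2). Finally, we show that the kernel lower bound disappears if a small loss is allowed (Section 4.3).

### 4.1 Single-exponential time for the parameter solution size

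**Theorem 13.** *There is a deterministic algorithm that finds a $\Delta$-temporal matching of size $k$, or reports that none exists, in $2^{O(k)}\cdot|\mathcal G|+O(|\mathcal G|\log|\mathcal G|)$ time.*

Under the Exponential Time Hypothesis there is no $2^{o(k)}\cdot|\mathcal G|^{O(1)}$-time algorithm [13], so the dependence on $k$ is optimal.

Sort the time edges by increasing offset. Break ties by increasing label, and then arbitrarily. Denote this order by $x_1\prec\dots\prec x_N$. To a time edge $x=(\{u,v\},t)$ in frame $i$ we assign two sets of four *tokens*:
$$\operatorname{In}(x)=\{(u,i,0),(v,i,0),(u,i,1),(v,i,1)\},$$
$$\operatorname{Out}(x)=\{(u,i,0),(v,i,0),(u,i-1,1),(v,i-1,1)\}.$$
For a set of time edges, $\operatorname{In}$ and $\operatorname{Out}$ denote the corresponding unions.

**Lemma 14.** *Time edges $x\prec y$ are in conflict if and only if $\operatorname{Out}(x)\cap\operatorname{In}(y)\ne\emptyset$. Moreover, every temporal matching $M$ satisfies $|\operatorname{In}(M)|=|\operatorname{Out}(M)|=4|M|$.*

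*Proof.* For the first claim we may assume that $x$ and $y$ share a vertex. Let their frames be $i$ and $j$. The two sets meet exactly when $j\in\{i,i-1\}$. We compare this with Observation 2.

- If $j=i$, there is a conflict.
- If $j=i+1$, there is none, because the offset of $y$ is at least that of $x$.
- If $j=i-1$, the tie-breaking rule forces the offset of $x$ to be strictly smaller than that of $y$, so there is a conflict.
- If $|i-j|\ge2$, there is none.

For the second claim, two time edges whose In-sets meet, or whose Out-sets meet, use a common vertex in the same frame. They are therefore in conflict. ∎

Lemma 14 allows us to prune partial solutions with representative families. We use the following result, which is the case of a uniform matroid represented by a Vandermonde matrix.

**Lemma 15 (Fomin et al. [5, Theorem 1.1]).** *Let $\mathcal X$ be a family of $a$-element subsets of a set $U$, and let $b\ge0$. With $2^{O(a+b)}|\mathcal X|$ operations over a field of size at least $|U|$, one can find a subfamily $\widehat{\mathcal X}$ of size at most $\binom{a+b}{a}$ with the following property. Every $b$-element subset of $U$ that is disjoint from some member of $\mathcal X$ is disjoint from some member of $\widehat{\mathcal X}$.*

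> **Algorithm 1** (Theorem 13).
>
> 1. Set $\mathcal F^0_0=\{\emptyset\}$. All families not otherwise defined are empty.
> 2. For $j=1,\dots,N$ and $p=0,\dots,k$:
>    - Let $\mathcal A$ consist of the members of $\mathcal F^{j-1}_p$ and of all temporal matchings $M\cup\{x_j\}$ with $M\in\mathcal F^{j-1}_{p-1}$.
>    - Apply Lemma 15 to $\{\operatorname{Out}(M):M\in\mathcal A\}$, with $a=4p$ and $b=4(k-p)$.
>    - For each retained set, put one corresponding $M\in\mathcal A$ into $\mathcal F^j_p$.
> 3. Return a member of $\mathcal F^N_k$, or *no* if there is none.

*Proof of Theorem 13.* Let $X_j=\{x_1,\dots,x_j\}$. Every member of $\mathcal F^j_p$ is a temporal matching of size $p$ inside $X_j$. Hence any returned set is a solution.

Suppose that a temporal matching of size $k$ exists. We show by induction on $j$ that there is one, $M$, with $M\cap X_j\in\mathcal F^j_{|M\cap X_j|}$. This is clear for $j=0$.

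Let $M$ satisfy the claim for $j-1$, and put $p=|M\cap X_j|$. Then $M\cap X_j$ belongs to the family $\mathcal A$ formed for $j$ and $p$. By Lemma 14, the set $Y=\operatorname{In}(M\setminus X_j)$ has size $4(k-p)$ and is disjoint from $\operatorname{Out}(M\cap X_j)$. Thus some $M'\in\mathcal F^j_p$ satisfies $\operatorname{Out}(M')\cap Y=\emptyset$. Every time edge of $M'$ precedes every time edge of $M\setminus X_j$. By Lemma 14, $M'\cup(M\setminus X_j)$ is a temporal matching of size $k$, and it satisfies the claim for $j$. The case $j=N$ proves correctness.

There are $O(N)$ tokens. Sorting the time edges, numbering the tokens, and finding a suitable prime of size $O(N)$ take $O(N\log N)$ time. Every stored family has at most $\binom{4k}{4p}\le16^k$ members. Each value of $j$ therefore costs $2^{O(k)}$ time. ∎

### 4.2 Approximation of Maximum Temporal Matching with an excluded minor

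**Theorem 16.** *Given $\Delta$, $h$, $\varepsilon\in(0,1)$, and a temporal graph $\mathcal G$ whose underlying graph is $K_h$-minor-free, one can deterministically compute a $\Delta$-temporal matching of size at least $(1-\varepsilon)\mu_\Delta(\mathcal G)$ in $2^{O(h^6/\varepsilon^5)}\cdot|\mathcal G|^{O(1)}$ time. The degree of the polynomial is an absolute constant.*

We first cut the time axis by shifting, as in [8, 13]. We then cut the underlying graph. As in the approximation schemes of Fomin et al. [6], the cost of this second cut has to be small compared with the optimum, which may be far below the number of vertices. The remaining pieces can be large and can carry many labels. However, they have small optima, so Theorem 13 solves them exactly.

We need two facts about $K_h$-minor-free graphs with $m$ vertices. First, they have $O(h\sqrt{\log h}\cdot m)$ edges [9, 15]. Second, one can find in polynomial time at most $h^{3/2}\sqrt m$ vertices whose removal leaves components with at most $2m/3$ vertices each [1].

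**Lemma 17.** *There is an absolute constant $c$ with the following property. Given a $K_h$-minor-free graph $G$, a vertex cover $S$, and $r\in\mathbb N$, one can find in polynomial time a set $Z$ of at most $ch^3|S|/\sqrt r$ vertices such that each component of $G-Z$ contains at most $r$ vertices of $S$.*

*Proof.* Start with $H=G[S]$ and $W=\emptyset$, and scan the vertices $y\notin S$. All neighbors of $y$ lie in $S$. If two of them are non-adjacent in $H$, choose one such pair $P_y$, add it to $H$ as an edge, and add $y$ to $W$. The final graph $H$ is a minor of $G$, so
$$|W|\le|E(H)|=O(h^{3/2}|S|).$$
The neighborhood of each vertex outside $S\cup W$ is a clique of $H$.

Let $G'=G[S\cup W]$. Following Lipton and Tarjan [10], remove separators recursively until all components have at most $r$ vertices. Let $Z'$ be the set of removed vertices. When a component with $m>r$ vertices is split, charge $h^{3/2}/\sqrt m$ to each of its vertices. The total charge of a vertex is at most
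$$\frac{h^{3/2}}{\sqrt r}\sum_{j\ge0}(2/3)^{j/2}<\frac{6h^{3/2}}{\sqrt r}.$$
Hence $|Z'|=O(h^3|S|/\sqrt r)$. Set $Z=Z'\cup\bigcup_{y\in Z'\cap W}P_y$, so that $|Z|\le3|Z'|$.

It remains to show that two vertices of $S$ joined by a path in $G-Z$ are also connected in $G'-Z'$. Consider a vertex of such a path that lies outside $S\cup W$. Its two neighbors $s,s'$ on the path belong to $S\setminus Z$ and are adjacent in $H$. Either they are adjacent in $G$, or $\{s,s'\}=P_y$ for some $y\in W$. In the second case $y\notin Z'$, since otherwise $s\in Z$. In both cases we can bypass the vertex within $G'-Z'$. ∎

*Proof of Theorem 16.* Let $L=\lceil2/\varepsilon\rceil$. For each $s\in\{0,\dots,L-1\}$, we delete the time edges in all frames congruent to $s$ modulo $L$ and proceed as below. We return the best solution found. For some $s$, the deletion preserves a $1-1/L$ fraction of the optimum.

The remaining frames form *slabs* of at most $L-1$ consecutive frames. There are no conflicts between different slabs. It thus suffices to find a $(1-\varepsilon/2)$-approximation in each non-empty slab.

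Fix a slab with optimum $\mu$. Let $S$ be the set of endpoints of a maximal matching of its underlying graph. Then $S$ is a vertex cover. Also $|S|\le2\mu$, since one appearance of each matching edge gives a temporal matching.

Apply Lemma 17 with $r=\lceil(4ch^3L/\varepsilon)^2\rceil$, and delete $Z$. A temporal matching of the slab uses each vertex at most $L$ times. The optimum therefore decreases by at most
$$L|Z|\le\frac{2ch^3L\mu}{\sqrt r}\le\frac{\varepsilon\mu}{2}.$$

Each remaining component has a vertex cover of size at most $r$. Its optimum is thus at most $rL=O(h^6/\varepsilon^5)$. We solve it exactly by applying Theorem 13 with $k=1,2,\dots$ until the answer is *no*. The union of these solutions is the required temporal matching. ∎

A graph of treewidth $w$ is $K_{w+2}$-minor-free, and a graph with matching number $\nu$ is $K_{2\nu+2}$-minor-free. Theorem 16 therefore gives an FPT approximation scheme for either parameter, without $\Delta$ or the lifetime as an additional parameter.

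### 4.3 Approximate kernelization

**Proposition 18.** *Fix an integer $L\ge2$. Given $\mathcal G$, $\Delta$, and $k\ge2$, one can compute in polynomial time a set $K$ of $k^{O(L)}$ time edges that contains a $\Delta$-temporal matching of size at least $(1-1/L)\min\{\mu_\Delta(\mathcal G),k\}$.*

The proof applies the earliest-appearance exchange of [13] repeatedly, along the frames of a slab.

*Proof.* Compute a maximal temporal matching. If it has at least $k$ time edges, return $k$ of them. Otherwise its endpoints form a vertex cover $S$ with $|S|<2k$, and at most $3k$ frames are non-empty.

For a time $\tau$ and a vertex $v\in S$, list the first appearance at time at least $\tau$ of each edge at $v$ that has one. Keep the $2k$ earliest entries of this list, or all entries if there are fewer. Let $F(\tau)$ be the union of the kept entries over all $v\in S$, so that $|F(\tau)|\le4k^2$. Let $T_1$ consist of the times $i\Delta$ for the non-empty frames $i$, and define
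$$K_j=\bigcup_{\tau\in T_j}F(\tau),\qquad T_{j+1}=T_j\cup\{t+\Delta:(e,t)\in K_j\}.$$
We return $K=K_{L-1}$, which has size $k^{O(L)}$.

Take a temporal matching of size $\min\{\mu_\Delta(\mathcal G),k\}$. Choose a residue $s$ modulo $L$ whose frames contain the fewest of its time edges, and delete those time edges. A frame $i$ has *level* $(i-s)\bmod L$. We process the remaining time edges chronologically. Each one at level $j$ is replaced by a member of $K_j$ that lies in the same frame and is no later, in such a way that the set stays a temporal matching.

Let $x=(\{v,w\},t)$ be the current time edge, with $v\in S$, frame $i$, and level $j$. Let $\tau$ be the maximum of $i\Delta$ and of all $t'+\Delta$, where $t'$ is the label of an earlier replacement that shares a vertex with $x$. Then $\tau\le t$. If $\tau=t'+\Delta>i\Delta$, the replacement in question lies in frame $i-1$, and hence in $K_{j-1}$. In either case $\tau\in T_j$.

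If the first appearance of $\{v,w\}$ at time at least $\tau$ belongs to $F(\tau)$, replace $x$ by it. Otherwise $F(\tau)$ contains $2k$ time edges at $v$ with labels in $[\tau,t]$ and with distinct other endpoints. One of these endpoints is not used by the current matching, and we replace $x$ by the corresponding time edge.

The new label is at least $\tau$, so there is no conflict with an earlier replacement. It is at most $t$, so there is no conflict with an unprocessed time edge. ∎

By Observation 2, conflicts depend only on the order of the offsets and on which frames are equal or consecutive. We can therefore replace $\Delta$ and the labels in $K$ by numbers that are polynomial in $|K|$. The result is a polynomial-size approximate kernelization scheme in the sense of Lokshtanov et al. [11].

## 5 Conclusion

Under the usual complexity assumptions, we have determined which subgraph-closed restrictions of the underlying graph permit polynomial-time algorithms or polynomial kernels for Temporal Matching. For classes closed under topological minors we have also determined when approximation schemes exist.

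We do not improve the polynomial-time approximation ratio on arbitrary temporal graphs, which Mertzios et al. also asked for. Finding the optimal ratio is a natural next goal. It would further be interesting to extend Parts 3 and 4 of Theorem 6 to all subgraph-closed classes, and to find the best dependence on $\varepsilon$ for planar underlying graphs.

## References

1. N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3, 1990.
2. J. Baste, B.-M. Bui-Xuan, A. Roux. Temporal matching. *Theor. Comput. Sci.* 806, 2020.
3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28, 2014.
4. M. Cygan, M. Pilipczuk. Faster exact bandwidth. *WG* 2008.
5. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *J. ACM* 63, 2016.
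6. F. V. Fomin, D. Lokshtanov, V. Raman, S. Saurabh. Bidimensionality and EPTAS. *SODA* 2011.
7. D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström, X. Wu. A completeness theory for polynomial (Turing) kernelization. *Algorithmica* 71, 2015.
8. M. H. Juhász, P. Madarasi. Temporal matching in trees. arXiv:2606.06439, 2026.
9. A. V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. *Combinatorica* 4, 1984.
10. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9, 1980.
11. D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh. Lossy kernelization. *STOC* 2017.
12. D. Marx, A. Sidiropoulos. The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. *SoCG* 2014.
13. G. B. Mertzios, H. Molter, R. Niedermeier, V. Zamaraev, P. Zschoche. Computing maximum matchings in temporal graphs. *STACS* 2020. Full version: arXiv:1905.05304.
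14. S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolinae* 15, 1974.
15. A. Thomason. An extremal function for contractions of graphs. *Math. Proc. Cambridge Philos. Soc.* 95, 1984.
16. P. Zschoche. A faster parameterized algorithm for temporal matching. *Inf. Process. Lett.* 174, 2022.
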